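\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}
\newcommand{\Gal}{\textnormal{Gal}}
\newcommand{\discr}{\textnormal{discr}}
\newcommand{\chr}{\textnormal{char}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Mgal}{{\tilde M}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}

\begin{document}

\title{Norm Forms and PAC Fields over Finitely Generated Fields}
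\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class: 12E30}

\begin{abstract}
We give a short elementary proof of a theorem of Bary-Soroker and
Jarden: If a Galois extension $M$ of a finitely generated field $K$
is PAC over $K$, then $M$ is separably closed.
\end{abstract}
\maketitle

\section{Introduction}
Pseudo algebraically closed ({\bf PAC}) fields are those over which
all nonempty absolutely irreducible varieties have rational points.
Jarden and Razon \cite{JaR} introduced a relative form of this
property. Let $R$ be a subring of a field $M$. Then $M$ is
{\bf PAC over} $R$ if, whenever $V$ is an absolutely irreducible
variety of dimension $r$ and $\phi\colon V\to\bbA^r$ is a dominating
separable rational map, both defined over $M$, some point of $V(M)$
is mapped by $\phi$ into $R^r$. The condition on
$\phi=(\phi_1,\ldots,\phi_r)$ says exactly that the function field
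$M(V)$ is separable algebraic over $M(\phi_1,\ldots,\phi_r)$.
Throughout, $M_s$ and $\Mgal$ stand for the separable and the
algebraic closure of $M$.

A countable Hilbertian field $K$ has many separable algebraic
extensions that are PAC over $K$ \cite[Prop.~3.1]{JaR}, and one may
ask whether any of them, apart from $K_s$, is Galois over $K$. For
number fields Jarden \cite{Jar} answers this in the negative, using
Neukirch's characterization of $p$-adically closed fields.
Bary-Soroker and Jarden \cite{BSJ} treat all finitely generated
fields by means of the field crossing argument and the theorems of
Faltings and Grauert--Manin:

\begin{thm}\label{thm:A}
A Galois extension $M\ne K_s$ of a finitely generated field $K$ is
never PAC over $K$.
\end{thm}

The case $M=K$ is classical and easy (Lemma~\ref{lem:fg}). In the
remaining case, Bary-Soroker \cite[Thm.~1]{Bar} later removed the
hypothesis on $K$:

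\begin{thm}\label{thm:B}
Let $K$ be any field and $M$ a Galois extension of $K$ with $M\ne K$
and $M\ne K_s$. Then $M$ is not PAC over $K$.
\end{thm}

His is the simplest earlier proof that we know of. It needs no
diophantine geometry. It rests instead on a theory of double
embedding problems, on a lifting property for their solutions, and
on the realization of wreath products as Galois groups.

In this note we derive both theorems directly from the definition.
The idea is that a polynomial $h\in K[X]$ which takes a value
$\alpha$ on $M$ also takes every $K$-conjugate of $\alpha$ on $M$.
On the other hand, a norm form gives an explicit family of
polynomials which take the value $\alpha$ on $M$ and omit a given
conjugate $\beta\ne\alpha$. If $M$ were PAC over $K$, one member of
the family would lie in $K[X]$. The parameter space is an open subset
of an affine space, so there is no irreducibility to verify.

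The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} occupy
Section~\ref{sec:galois} and quote no result of Field Arithmetic.
Section~\ref{sec:accessible} is a supplement. There we recover the
stronger theorem of \cite{BSJ} on accessible extensions, with
Eisenstein's criterion in place of the theorems of Faltings and
Grauert--Manin.

Two of the ideas have precedents. Prescribing different behaviour
over $M$ for objects that are conjugate over $K$ is the purpose of
the wreath product in \cite{Bar}. The polynomial (\ref{eq:P}) below
is an explicit version of a familiar device, the twist of the general
polynomial of degree $n$ by a given extension; compare \cite{Raz}
and \cite{DeL}.

\section{Galois extensions}\label{sec:galois}
Let $M$ be a field which is not separably closed. Choose
$\theta\in M_s$ of degree $n\ge2$ over $M$, with conjugates
$\theta_1,\ldots,\theta_n$, and indeterminates
$\bfY=(Y_0,\ldots,Y_{n-1})$. Our only tool is the {\bf norm form}
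\begin{equation}\label{eq:P}
P(\bfY,X)=\prod_{i=1}^n(X-Z_i)\in M[\bfY,X],\qquad
Z_i=Y_0+\theta_iY_1+\cdots+\theta_i^{n-1}Y_{n-1}.
\end{equation}
The Vandermonde matrix $(\theta_i^j)$ is invertible, so the $Z_i$
are distinct and $M_s(\bfZ)=M_s(\bfY)$. Moreover,
$1,\theta_i,\ldots,\theta_i^{n-1}$ are linearly independent over $M$
for each $i$. Hence,
\begin{equation}\label{eq:noroot}
\text{if $\bfy\in M^n$ and $y_1\ne0$, then $P(\bfy,X)$ has no root
in $M$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $\alpha\in M$ and $\sigma\in\Gal(M/K)$ with
$\beta=\sigma(\alpha)\ne\alpha$. With one more indeterminate $T$, put
$$
H(X)=\beta+(\alpha-\beta)\frac{P(\bfY,X)}{P(\bfY,T)}
=\sum_{j=0}^n\phi_j(\bfY,T)X^j .
$$
The coefficients define a morphism
$\phi=(\phi_0,\ldots,\phi_n)\colon V\to\bbA^{n+1}$ over $M$, where
$V$ is the nonempty open subset of $\bbA^{n+1}$ given by
$Y_1P(\bfY,T)\ne0$.

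\smallskip
\noindent\textsc{Part A:} \textsl{The map $\phi$ is dominating and
separable.} Each $Z_i$ is a simple root of $H(X)-\beta$. Also, $T$
is a root of $H(X)-\alpha$, and it is simple because
$H'(T)=(\alpha-\beta)\sum_i(T-Z_i)^{-1}\ne0$. Both polynomials have
their coefficients in $M(\phi_0,\ldots,\phi_n)$. Therefore
$M_s(\bfZ,T)$ is separable algebraic over that field, and so is its
subfield $M(\bfY,T)=M(V)$.

\smallskip
\noindent\textsc{Part B:} \textsl{No point of $V(M)$ is mapped into
$K^{n+1}$.} Suppose $(\bfy,t)$ is such a point. Then
$$
h(X)=\beta+(\alpha-\beta)\frac{P(\bfy,X)}{P(\bfy,t)}
$$
belongs to $K[X]$. Applying $\sigma$ to the equality $h(t)=\alpha$,
we get $h(\sigma(t))=\beta$, that is, $P(\bfy,\sigma(t))=0$. Since
$\sigma(t)\in M$, this contradicts (\ref{eq:noroot}).
\end{proof}

The case $M=K$ of Theorem~\ref{thm:A} is well known (see
\cite[Section~11.5]{FrJ}). We supply a proof to keep the note
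self-contained. By a {\bf discrete valuation} we mean one with value
group $\bbZ$.

\begin{lemma}\label{lem:fg}
Let $K$ be a finitely generated field.
\begin{enumerate}
\item If $K$ is finite, then no extension of $K$ is PAC over $K$.
\item If $K$ is infinite, then $K$ has a discrete valuation and is
not PAC over itself.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $V$ be the complement of the finite set $K$ in $\bbA^1$
and let $\phi$ be the inclusion.

In case (b), $K$ is a finite extension of $\bbQ$ or of a rational
function field $E(u)$. Extending the $2$-adic or the $u$-adic
valuation and normalizing, we obtain a discrete valuation $v$ of $K$.
Choose $\pi\in K$ with $v(\pi)=1$ and $k\in\{3,4\}$ not divisible by
$\chr(K)$. The curve $X^k+\pi Y^k+\pi^2=0$ becomes the Fermat curve
over $\tilde K$, so it is absolutely irreducible, and its projection
on the $X$-axis is dominating and separable. It has no $K$-rational
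point $(x,y)$, because the nonzero terms among $x^k$, $\pi y^k$,
$\pi^2$ have distinct values modulo $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:B} if $M\ne K$ and Lemma~\ref{lem:fg} if
$M=K$.
\end{proof}

\section{Accessible extensions}\label{sec:accessible}
For towers of Galois extensions we keep the plan of \cite{BSJ}: find
a polynomial over $K$ whose Galois group remains large along the
tower but is small over the PAC field. In \cite{BSJ}, irreducibility
over $K$ is forced by substituting a rational function provided by
\cite[Prop.~5.4]{JaR}. We substitute $(1+\pi X^k)^{-1}$ instead. The
use of a rational function all of whose values are integral goes back
to Kochen \cite{Koc}.

\begin{lemma}\label{lem:ring}
Let $v$ be a discrete valuation of a field $K$, with valuation ring
$O$. If an extension $M$ of $K$ is PAC over $K$, then it is PAC
over $O$.
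\end{lemma}

\begin{proof}
Let $\phi\colon V\to\bbA^r$ be as in the definition. After shrinking
$V$, we may assume that $V$ is affine and $\phi$ is given by
$t_1,\ldots,t_r\in M[V]$. Put $F=M(V)$ and
$d=[F\Mgal:\Mgal(\bft)]$. Choose $\pi\in K$ with $v(\pi)=1$, an
integer $k\ge2$ prime to $d$, and elements $s_1,\ldots,s_r$ algebraic
over $F$ with $t_i(1+\pi s_i^k)=1$.

The $s_i$ are algebraically independent over $M$ and
$M(\bft)=M(s_1^k,\ldots,s_r^k)$, so $[\Mgal(\bfs):\Mgal(\bft)]=k^r$.
This degree is prime to $d$, hence
$[F\Mgal(\bfs):F\Mgal]=k^r\ge[F(\bfs):F]$. Thus $F(\bfs)$ is
linearly disjoint from $F\Mgal$ over $F$. Since $F/M$ is regular, so
is $F(\bfs)/M$. In other words, the variety
$W\subseteq V\times\bbA^r$ with coordinate ring $M[V][\bfs]$ is
absolutely irreducible. The map $\bfs\colon W\to\bbA^r$ is dominating
and separable, because $F(\bfs)/M(\bfs)$ is separable algebraic
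together with $F/M(\bft)$.

By assumption there is $(\bfa,\bfb)\in W(M)$ with $\bfb\in K^r$. As
$k\ge2$, we have $v(\pi b_i^k)\ne0$, so $v(1+\pi b_i^k)\le0$.
Therefore $t_i(\bfa)=(1+\pi b_i^k)^{-1}\in O$ for each $i$.
\end{proof}

The next lemma is a special case of Jordan's theorem on the minimal
degree of primitive groups.

\begin{lemma}\label{lem:jordan}
Let $\ell>4^n$ be a prime and $G$ a transitive subgroup of $S_\ell$.
If some $\tau\in G$, $\tau\ne1$, moves at most $n$ points, then
$A_\ell\le G$.
\end{lemma}

\begin{proof}
Since $\ell$ divides $|G|$, the group $G$ contains an $\ell$-cycle.
So we may label the points by $\bbZ/\ell\bbZ$ in such a way that $G$
contains all translations. Let $S$ be the support of $\tau$. Cut
$[0,\ell)$ into four half-open intervals of equal length. As
$\ell>4^n$, there are distinct $u,u'\in\bbZ/\ell\bbZ$ such that, for
each $s\in S$, the residues of $us$ and $u's$ lie in the same
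interval. After multiplying all labels by $u-u'$, we may therefore
represent $S$ by integers in $(-\ell/4,\ell/4)$. Let $a$ be the least
and $b$ the greatest of them. Since $2(b-a)<\ell$, the sets $S$ and
$S+(b-a)$ meet modulo $\ell$ in $b$ alone. They are the supports of
$\tau$ and of a conjugate $\tau'$ of $\tau$ in $G$, so the commutator
$[\tau,\tau']$ is a $3$-cycle. Finally, $G$ is primitive because
$\ell$ is prime, and a primitive group which contains a $3$-cycle
contains the alternating group \cite[Thm.~3.3A]{DiM}.
\end{proof}

Following \cite{BSJ}, we call an extension of $K$ {\bf accessible} if
it is the union of a chain $K=K_0\subseteq K_1\subseteq\cdots$ in
which every step $K_{i+1}/K_i$ is Galois. For finitely generated $K$
the next result is \cite[Thm.~4]{BSJ}.

\begin{theorem}\label{thm:accessible}
Let $K$ be a field which is finitely generated or has a discrete
valuation. Let $K\subseteq M_0\subseteq M\subsetneq K_s$ be fields
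such that $M_0/K$ is accessible and $M$ is PAC over $K$. Then the
supernatural number $[M:M_0]$ equals $\prod_pp^\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fg}, $K$ has a discrete valuation in either case.
Let $O$ be its ring and $\pi$ a prime element of $O$. Take $n$ and
$P$ as in (\ref{eq:P}), and let $\ell>4^n$ be a prime.

\smallskip
\noindent\textsc{Part A:} \textsl{An Eisenstein polynomial.} With
indeterminates $\bfT=(T_1,\ldots,T_{\ell-n})$, define
$\phi_0,\ldots,\phi_{\ell-1}\in M[\bfY,\bfT]$ by
$$
Q(X)=P(\bfY,X)\prod_{j=1}^{\ell-n}(X-T_j)
=X^\ell+\pi\phi_{\ell-1}X^{\ell-1}+\cdots+\pi\phi_1X
+\pi(1+\pi\phi_0).
$$
The roots $Z_i$, $T_j$ of $Q$ are simple, so $M_s(\bfZ,\bfT)$ and its
subfield $M(\bfY,\bfT)$ are separable algebraic over
$M(\phi_0,\ldots,\phi_{\ell-1})$. Thus
$\phi=(\phi_0,\ldots,\phi_{\ell-1})$ is a dominating separable map on
the open subset $V$ of $\bbA^\ell$ given by $Y_1\discr(Q)\ne0$.
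Lemma~\ref{lem:ring} yields a point of $V(M)$ which $\phi$ maps into
$O^\ell$. At that point $Q$ specializes to a separable polynomial
$g\in O[X]$, which is irreducible over $K$ by Eisenstein's criterion.
By (\ref{eq:noroot}), exactly $n$ roots of $g$ lie outside $M$. Hence
the Galois group $A=\Gal(g,M)$ is nontrivial and moves only these $n$
roots.

\smallskip
\noindent\textsc{Part B:} \textsl{Climbing the tower.} Let
$K=K_0\subseteq K_1\subseteq\cdots$ be a chain of Galois steps with
union $M_0$. View $G_i=\Gal(g,K_i)$ as a group of permutations of the
roots of $g$. Then $G_0$ is transitive and
$1\ne A\le G_{i+1}\trianglelefteq G_i$. If $G_i$ is transitive, the
orbits of $G_{i+1}$ have a common length, which divides $\ell$ and is
not $1$; so $G_{i+1}$ is transitive too. Thus $g$ is irreducible over
every $K_i$, hence over $M_0$.

The group $G=\Gal(g,M_0)$ is therefore transitive and contains $A$.
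By Lemma~\ref{lem:jordan}, $A_\ell\le G$. Let $L$ be the splitting
field of $g$ over $M_0$. Since $|A|$ divides $n!$, the degree
$[L\cap M:M_0]=(G:A)$ is a multiple of $\ell!/(2\cdot n!)$. Any given
positive integer divides the latter number once $\ell$ is large
enough, and so it divides $[M:M_0]$.
\end{proof}

Taking $M=M_0$, we obtain:

\begin{corollary}
Let $K$ be a field which is finitely generated or has a discrete
valuation. Then no accessible extension of $K$ other than $K_s$ is
PAC over $K$.
\end{corollary}

\end{document}
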